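\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\title{A Short Proof of Interference Alignment with Diversity for the $2\times 2$ $X$ Network with four antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scheme that combines the Srinath-Rajan space-time block code with local channel inversion was introduced by Ganesan and Rajan for the $2\times2$ $X$ Network with four antennas per node. They showed that it attains the optimal sum degrees of freedom (DoF) of $\frac{16}{3}$ with symbol-by-symbol decoding, and a diversity gain of at least four with finite constellations. Their DoF proof eliminates symbols in three rounds and follows polynomial coefficients through the resulting expressions. We replace it by one identity and one substitution. The operation that cancels the aligned interference is used a second time to separate the two transmitters, and the matrix that remains is visibly invertible when their effective channels differ by the factor $\sqrt{-1}$. The argument covers every continuous fading law and every value of the code parameter. We also derive the diversity bound in a few lines from the unit norm of the precoders.
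\end{abstract}

\section{Introduction}\label{sec1}
The capacity of a Gaussian interference network is usually studied through its growth with the transmit power $P$. A rate of $d\log P+o(\log P)$ is said to have $d$ degrees of freedom (DoF). In the $(2,2,M)-X$ Network, two transmitters (Tx) each hold a separate message for each of two receivers (Rx), and all four nodes have $M$ antennas. Maddah-Ali, Motahari and Khandani \cite{MMK} achieved a sum DoF of $\lfloor\frac{4M}{3}\rfloor$. Jafar and Shamai \cite{JaS} showed that $\frac{4M}{3}$ is an upper bound, and attained it for $M>1$ by interference alignment with global channel state information at the transmitters (CSIT).

For $M=2$, Li, Jafarkhani and Jafar \cite{LJJ} used the Alamouti code to align interference with only local CSIT, and obtained a diversity gain of two. We refer to this as the LJJ scheme. Ganesan and Rajan \cite{GR} carried it over to $M=4$ by means of the Srinath-Rajan (S-R) space-time block code (STBC) \cite{SrR}. They proved a sum DoF of $\frac{16}{3}$ and a diversity gain of at least four.\footnote{Theorem numbers and descriptions of proofs in \cite{GR} refer to its arXiv version.} Their later paper \cite{GR3} treated $M=3$ and named the column cancellation property on which these schemes rest. Ganesan and Srinath \cite{GS} built schemes for general $M$ from cyclic division algebras and raised the guaranteed diversity gain to $M+1$.

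The difficulty in the DoF theorem is to separate the two desired codewords once the interference is gone. In \cite{GR}, an $8\times8$ system is reduced by three rounds of block elimination. The last pivot is shown to be non-zero through nested coefficient extractions, two auxiliary lemmas and numerical test matrices. The shortest related proof that we know is due to Li and Jafarkhani \cite{LiJ}, for $M=2$ and Rayleigh fading. They write out the equivalent channel matrix and evaluate its determinant at a point where the two transmitters reach different receive antennas. Adapting this to $M=4$ requires the equivalent channels of the S-R STBC, a test point matched to its block structure, and a passage from the precoded channels back to the physical gains.

We keep the standard principle used in \cite{LiJ}, that one test point suffices for a polynomial, but we form no equivalent channel matrix and examine no matrix entries. The columns of an S-R codeword come in pairs $(u,J\overline u)$ with $J$ unitary. Cancelling one transmitter's pair leaves the other transmitter's symbols multiplied by
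\begin{align*}
CJ-J\overline C,
\end{align*}
where $C$ is the ratio of the two effective channels. At $C=jI$ this matrix is $2jJ$, which is invertible whatever the code. The same step also supplies the decoder. Separating signals by a phase difference is the idea behind the asymmetric complex signaling of Cadambe, Jafar and Wang \cite{CJW}, and our test point is a matrix form of it.

This paper contributes the following.
\begin{itemize}
\item We prove the DoF theorem \cite[Theorem 5]{GR} under its original hypotheses, including symbol-by-symbol decoding (Theorem \ref{thm_dof}). The same lines cover the LJJ scheme and every $M$ (Remark \ref{rem_M}).
\item We prove the diversity theorem \cite[Theorem 4]{GR}, with the same constant, by a trace bound (Theorem \ref{thm_div}). We also shorten the proof that the code parameter can be chosen as required (Lemma \ref{lem_theta}).
\end{itemize}
The schemes and these theorems belong to the works cited above. Our contribution is the proofs, which use no result of those works.

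Section \ref{sec2} fixes the model and Section \ref{sec3} recalls the scheme. Section \ref{sec4} states the results, and Section \ref{sec5} concludes. The proofs are in the appendices.

{\em Notations:} We write $j=\sqrt{-1}$ and $x=x^R+jx^I$. For a matrix $A$, the symbols $\overline A$, $A^T$, $A^H$ and $\|A\|$ stand for its entrywise conjugate, transpose, conjugate transpose and Frobenius norm. The identity matrix is $I$. A circularly symmetric complex Gaussian law with covariance $\Sigma$ is written ${\cal CN}(0,\Sigma)$.

\section{System Model}\label{sec2}
When Tx-$i$ sends the matrix $X_i$, whose columns are indexed by time, Rx-$k$ observes
\begin{align}\label{eq_model}
Y_k=H_{1k}X_1+H_{2k}X_2+N_k,\qquad k=1,2.
\end{align}
The noise entries are i.i.d. ${\cal CN}(0,1)$, and each transmitter has average power $P$ per time slot. The $4\times4$ matrices $H_{ik}$ stay fixed during transmission. The receivers know all of them, while Tx-$i$ knows only $H_{i1}$ and $H_{i2}$.

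For the DoF result, the real and imaginary parts of all the channel gains are independent and continuously distributed. By this we mean only that they have no atoms; they need not have densities or a common law. The $H_{ik}$ are then almost surely invertible (see Lemma \ref{lem_poly} in Appendix \ref{app_dof}). For the diversity result, the gains are i.i.d. ${\cal CN}(0,1)$.

\section{Background - S-R STBC and Ganesan-Rajan Scheme}\label{sec3}
This section restates the code and the scheme in vector form and verifies the interference cancellation at both receivers.

\subsection{Review of S-R STBC}
The code carries eight symbols $x_1,\dots,x_8$ of unit energy. Let $\pi$ be the permutation $(1\,3)(2\,4)(5\,7)(6\,8)$, and put $s_m=x_m^R+jx_{\pi(m)}^I$. For a real parameter $\theta$, the codeword is
\begin{align}\label{eq_SR}
S=\begin{bmatrix}
{\cal A}(s_1,s_2)&e^{j\theta}{\cal A}(s_5,s_6)\\
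e^{j\theta}{\cal A}(s_7,s_8)&{\cal A}(s_3,s_4)
\end{bmatrix},
\end{align}
where ${\cal A}(a,b)=\left[\begin{smallmatrix}a&-\overline b\\ b&\overline a\end{smallmatrix}\right]$ is the Alamouti matrix. As observed in \cite[Example 2]{GS}, the even columns are determined by the odd ones. Explicitly, $S=[\,u,\ J_1\overline u,\ v,\ J_2\overline v\,]$, where
\begin{align}
u&=(s_1,\ s_2,\ e^{j\theta}s_7,\ e^{j\theta}s_8)^T,\nonumber\\
v&=(e^{j\theta}s_5,\ e^{j\theta}s_6,\ s_3,\ s_4)^T,\label{eq_uv}
\end{align}
and, with $E=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$,
\begin{align*}
J_1=\text{diag}(E,\,e^{2j\theta}E),\qquad J_2=\text{diag}(e^{2j\theta}E,\,E).
\end{align*}
Both $J_1$ and $J_2$ are unitary.

\subsection{Review of Ganesan-Rajan Scheme}
Tx-$i$ sends a codeword $S_{ik}$ to Rx-$k$ through the LJJ precoder
\begin{align}\label{eq_V}
V_{ik}=\frac{H_{ik'}^{-1}}{\|H_{ik'}^{-1}\|},\qquad k'=3-k.
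\end{align}
A block of six slots consists of two frames of three slots. In the first frame, $J=J_1$ and $u_{ik}$ is the first column of $S_{ik}$. In the second, $J=J_2$ and $u_{ik}$ is the third column. With $\rho=\frac{3P}{4}$, the input during a frame is
\begin{align*}
X_i=\sqrt\rho\,\big(V_{i1}[\,u_{i1},\ J\overline{u_{i1}},\ 0\,]+V_{i2}[\,0,\ u_{i2},\ J\overline{u_{i2}}\,]\big).
\end{align*}
Since $\|V_{ik}\|=1$, i.i.d. ${\cal CN}(0,1)$ symbols use the energy $4\rho=3P$ per frame, as allowed.

Each product $H_{ik'}V_{ik}$ is a \emph{real} multiple of $I$. The interference therefore has the form $[\,0,\ w,\ J\overline w\,]$ at Rx-$1$ and $[\,w',\ J\overline{w'},\ 0\,]$ at Rx-$2$. Denoting its three received columns by $y_1,y_2,y_3$, each receiver computes
\begin{align*}
(r_1,r_2)=\begin{cases}
(y_1,\ y_2-J^T\overline{y_3})&\text{at Rx-}1,\\
(y_2-J\overline{y_1},\ y_3)&\text{at Rx-}2.
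\end{cases}
\end{align*}
This removes the interference, because $J^T\overline J=I$. The desired signal is untouched, because it is absent from slot $3$ at Rx-$1$ and from slot $1$ at Rx-$2$.

Now fix a receiver $k$, and abbreviate $A_i=H_{ik}V_{ik}$, $u_i=u_{ik}$ and $S_i=S_{ik}$. In each frame,
\begin{align}
r_1&=\sqrt\rho\,(A_1u_1+A_2u_2)+z_1,\nonumber\\
r_2&=\sqrt\rho\,(A_1J\overline{u_1}+A_2J\overline{u_2})+z_2.\label{eq_pair}
\end{align}
The noise vectors are independent, one being ${\cal CN}(0,I)$ and the other ${\cal CN}(0,2I)$. Placing the two frames side by side gives
\begin{align}\label{eq_block}
Y'=\sqrt\rho\,(A_1S_1+A_2S_2)+Z,
\end{align}
where the entries of $Z$ are independent and have variance $1$ or $2$.

\section{Diversity Gain and Sum DoF in the $(2,2,4)-X$ Network}\label{sec4}
We begin with finite constellations, which may differ from symbol to symbol.

\begin{definition}[\cite{ZaR}]
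A finite constellation has non-zero coordinate product distance (CPD) if any two of its points differ both in their real parts and in their imaginary parts.
\end{definition}

Every finite constellation acquires this property under all but finitely many rotations.

\begin{lemma}\label{lem_theta}
Suppose that the constellations have non-zero CPD. For all but finitely many $\theta\in[0,2\pi)$, the codewords (\ref{eq_SR}) of any two distinct symbol vectors have an invertible difference.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app_theta}.
\end{IEEEproof}

\begin{theorem}\label{thm_div}
Let the gains be i.i.d. ${\cal CN}(0,1)$, and let $\theta$ make all these differences invertible. Consider maximum likelihood (ML) decoding from (\ref{eq_block}) at either receiver. The average pairwise error probability between distinct pairs $(S_1,S_2)$ and $(S_1',S_2')$ satisfies
\begin{align*}
P_e\le\Big(1+\frac{3\sigma^2P}{32}\Big)^{-4}\le cP^{-4},
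\end{align*}
where $\sigma>0$ is the least singular value of a non-zero difference $S_i-S_i'$, and $c=\big(\frac{32}{3\sigma^2}\big)^4$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app_div}.
\end{IEEEproof}

There are finitely many codewords, so the union bound yields a diversity gain of at least four. The next theorem is the main one. It uses Gaussian inputs and places no condition on $\theta$.

\begin{theorem}\label{thm_dof}
For every $\theta$ and every continuous fading law as in Section \ref{sec2}, the scheme almost surely delivers $\frac43$ DoF for each of the four messages with symbol-by-symbol decoding. Its sum DoF is thus $\frac{16}{3}$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app_dof}.
\end{IEEEproof}

\begin{remark}\label{rem_M}
The derivation of (\ref{eq_pair}) and the proof of Theorem \ref{thm_dof} use nothing about $J$ except that it is unitary. For any $M$ and any unitary $M\times M$ matrix $J$, one frame therefore carries $M$ separately decodable symbols per message, which is a sum DoF of $\frac{4M}{3}$ with local CSIT. The case $M=2$, $J=E$ is the LJJ scheme, and gives \cite[Theorem 3]{GR}. The case $M=1$, $J=1$ gives the value $\frac43$ found in \cite{CJW}.
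\end{remark}

\begin{remark}\label{rem_five}
The proof of Theorem \ref{thm_div} can be continued to give $P_e=O(P^{-5})$, the improved order due to \cite{GS}. We do this in Appendix \ref{app_five}, which is not needed for either theorem.
\end{remark}

\section{Conclusion}\label{sec5}
Each guarantee of the Ganesan-Rajan scheme comes from an elementary feature of its design. The sum DoF holds because the relation between paired columns is conjugate-linear, so multiplication by $j$ does not preserve it. The diversity gain of four holds because a precoder of unit norm cannot make an invertible codeword difference small. The finer structure of the S-R STBC is needed only to make those differences invertible.

\appendices

\section{Proof of Lemma \ref{lem_theta}}\label{app_theta}
\begin{IEEEproof}
As in \cite{GR}, we count roots of a polynomial. The difference for two distinct symbol vectors is
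\begin{align*}
\Delta=\begin{bmatrix}D_1&\zeta D_3\\ \zeta D_4&D_2\end{bmatrix},\qquad\zeta=e^{j\theta},
\end{align*}
with Alamouti blocks $D_l$ that do not depend on $\theta$. As a polynomial in $\zeta$, $\det\Delta$ has constant term $\det D_1\det D_2$, and its coefficient of $\zeta^4$ is $\det D_3\det D_4$.

If the vectors differ in $x_m$, the CPD condition shows that they differ in both $s_m$ and $s_{\pi(m)}$. Hence $D_1,D_2\ne0$ if $m\le4$, and $D_3,D_4\ne0$ if $m\ge5$. Since $\det{\cal A}(a,b)=|a|^2+|b|^2$, one of the two coefficients is non-zero. Each of the finitely many differences thus excludes at most four values of $\theta$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm_div}}\label{app_div}
\begin{IEEEproof}
Put $\Delta_i=S_i-S_i'$, and assume by symmetry that $\sigma$ belongs to $\Delta_1\neq0$. Let $B_i=V_{ik}\Delta_i$, $D=H_{1k}B_1+H_{2k}B_2$ and $a=\frac\rho8=\frac{3P}{32}$. After the noise in (\ref{eq_block}) is whitened, the two signal points are at a squared distance $\delta^2\ge\rho\|D\|^2/2$. Given the channel, the pairwise error probability is therefore at most $e^{-\delta^2/4}\le e^{-a\|D\|^2}$.

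Condition on the precoders $V_{1k},V_{2k}$, which by (\ref{eq_V}) are independent of $H_{1k},H_{2k}$. The four rows of $D$ are then i.i.d. circularly symmetric Gaussian with covariance $\Sigma=B_1^HB_1+B_2^HB_2$. Diagonalize $\Sigma$ and use $\mathbb E\,e^{-t|g|^2}=(1+t)^{-1}$ for $g\sim{\cal CN}(0,1)$, as in \cite{TSC}. This gives
\begin{align}\label{eq_det}
P_e\le\mathbb E\big[\det(I+a\Sigma)^{-4}\big].
\end{align}
For every value of the precoders,
\begin{align*}
\det(I+a\Sigma)\ge1+a\,\text{tr}\,\Sigma\ge1+a\|V_{1k}\Delta_1\|^2\ge1+a\sigma^2,
\end{align*}
where the last step uses $\|V_{1k}\|=1$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm_dof}}\label{app_dof}
We need only the standard fact that also makes the channel matrices invertible.

\begin{lemma}\label{lem_poly}
A non-zero polynomial with complex coefficients, evaluated at independent real random variables without atoms, is almost surely non-zero.
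\end{lemma}
\begin{IEEEproof}
By induction on the number of variables, the leading coefficient with respect to the last variable is almost surely non-zero. Given the other variables, the last one then has to avoid only finitely many roots.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm_dof}]
Fix a receiver $k$ and a frame, and put
\begin{align*}
C=A_2^{-1}A_1=A_2^{-1}H_{1k}V_{1k},\qquad K=CJ-J\overline C.
\end{align*}
Multiplying (\ref{eq_pair}) by $A_2^{-1}$ turns the contribution of Tx-$2$ into the pair $\sqrt\rho\,(u_2,J\overline{u_2})$. We cancel it just as Rx-$2$ cancelled its interference:
\begin{align}\label{eq_key}
A_2^{-1}r_2-J\,\overline{A_2^{-1}r_1}=\sqrt\rho\,K\overline{u_1}+z.
\end{align}
Here $z=A_2^{-1}z_2-J\,\overline{A_2^{-1}z_1}$ is Gaussian noise that is independent of the symbols, and whose law does not involve $P$.

Condition on the three channel matrices other than $H_{1k}$. This fixes the invertible matrices $A_2$ and $V_{1k}$, so $\det K$ is a polynomial in the real and imaginary parts of the entries of $H_{1k}$. At $H_{1k}=jA_2V_{1k}^{-1}$ we have $C=jI$ and
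\begin{align*}
K=jJ+jJ=2jJ.
\end{align*}
The polynomial is therefore non-zero, and $K$ is almost surely invertible by Lemma \ref{lem_poly}.

Multiply (\ref{eq_key}) by $(\sqrt\rho\,K)^{-1}$ and conjugate. The result is $u_1$ plus Gaussian noise of variance $O(1/P)$. Exchanging the transmitters gives the same for $u_2$, and the argument applies to both frames and both receivers. Now remove the factors $e^{j\theta}$ in (\ref{eq_uv}). Each of the sixteen real coordinates $x_m^R,x_m^I$ of a desired codeword is then seen through its own scalar Gaussian channel, free of every other symbol. Coded across blocks and decoded separately, each carries $\frac12\log P-O(1)$ bits per block. A block has six slots, so every message has $\frac{16}{2\cdot6}=\frac43$ DoF.
\end{IEEEproof}

\section{Proof of Remark \ref{rem_five}}\label{app_five}
\begin{IEEEproof}
Continue from (\ref{eq_det}), with $G=H_{1k'}$, $V=V_{1k}$ and $b=a\sigma^2$. The matrices $\Sigma-B_1^HB_1$ and $B_1B_1^H-\sigma^2VV^H$ are positive semidefinite. The largest eigenvalue of $VV^H$ is at least $\frac14$, and the smallest is at least $T=(\|G\|\,\|G^{-1}\|)^{-2}$. Hence
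\begin{align*}
\det(I+a\Sigma)\ge\det(I+bVV^H)\ge\frac b4\,(1+bT).
\end{align*}
Let $d_l$ be the distance from row $l$ of $G$ to the span of the other rows, and put $\beta_l=d_l^2/\|G\|^2$. Column $l$ of $G^{-1}$ has norm $1/d_l$, so $T\ge\frac14\min_l\beta_l$. Given the other rows, $d_l$ is the modulus of one coordinate of row $l$ in an orthonormal basis. Thus $\beta_l$ has the law of $|g_{11}|^2/\|G\|^2$, whose density $15(1-t)^{14}$ on $[0,1]$ is at most $15$. Summing over $l$,
\begin{align*}
\mathbb E\,(1+bT)^{-4}\le60\int_0^\infty\Big(1+\frac{bt}{4}\Big)^{-4}dt=\frac{80}{b}.
\end{align*}
It follows that $P_e\le80\cdot4^4\,b^{-5}=O(P^{-5})$.
\end{IEEEproof}

\end{document}
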